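# Cyclic semisymmetric polynomials: $q$-difference operators, integrality and orthogonality

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix an integer $\ell\ge1$. All congruences below are modulo $\ell$, and $|\lambda|_c:=\sum_{i\equiv c}\lambda_i$. This paper studies polynomials $R_\lambda(x_1,\dots,x_n;q,t)$, one for each partition $\lambda$ with at most $n$ parts. Three conditions determine $R_\lambda$ up to a factor.

- It is invariant under the group $W$ of permutations $w$ with $w(i)\equiv i$ for all $i$.
- Its degree is $|\lambda|_1$.
- It vanishes at $x(\mu):=(q^{\mu_i}t^{n-i})_i$ for every partition $\mu\ne\lambda$ with $|\mu|_1\le|\lambda|_1$.

For $\ell=1$ these are the interpolation Macdonald polynomials of Knop, Sahi and Okounkov [Kn1, Sa, Ok], and no novelty is claimed in that case. For $\ell=2$, $t=q^r$ and $q\to1$ they become Knop's semisymmetric polynomials [Kn2], which describe the Capelli operators of matrix vector pairs.

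The main theorem of [Kn2] (Theorem 4.5) exhibits $n$ explicit commuting difference operators which are diagonal on the semisymmetric polynomials. That paper also poses two problems. One is a conjecture on the integral form (Conjecture 8.3). The other is to find an explicit scalar product from which the top homogeneous components $\overline R_\lambda$ arise by orthogonalization.

Knop later constructed commuting operators from a list of axioms covering all multiplicity free spaces [Kn3]. At $q=1$ our data satisfy these axioms for every $\ell$, so the mere existence of the operators in that limit is due to him. The scalar product of [Kn4] is defined by declaring the interpolation polynomials orthogonal, so it does not answer the second problem. As far as I know, both problems have remained open and no $q$-analogue has been given for $\ell\ge2$.

Our first result, Theorem 3.1, extends Knop's theorem to all $\ell$ and to two parameters $q,t$. It gives $n$ commuting $q$-difference operators in closed form, together with their eigenvalues on the $R_\lambda$. These operators contain terms and monomial denominators which disappear at $q=1$. The determinants of [Kn2] are replaced by a cancellation of residues.

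The other results involve hook products. With $a(s)$ and $l(s)$ the arm and leg lengths of a box $s\in\lambda$, put
$$c_\lambda:=\prod_{l(s)\equiv-1}\bigl(1-q^{a(s)}t^{l(s)+1}\bigr),\qquad c'_\lambda:=\prod_{l(s)\equiv0}\bigl(1-q^{a(s)+1}t^{l(s)}\bigr).$$
Let $\tilde c_\lambda$ be the product of those factors of $c_\lambda$ which have $a(s)\ge1$.

In section 4 we show that $\tilde c_\lambda R_\lambda$ has coefficients in $\mathbb Z[q^{\pm1},t^{\pm1}]$, and that $\tilde c_\lambda$ is the exact denominator when $n$ is large. In the limit this *proves Knop's conjecture*, for every $\ell$ and with a smaller factor than conjectured (Theorem 6.1).

In section 5 we obtain the $\overline R_\lambda$ by orthogonalization with respect to an explicit bilinear form, with norms $c'_\lambda/c_\lambda$. For $\ell=2$ the form is symmetric, and the result amounts to the Cauchy identity
$$\sum_\lambda\frac{c_\lambda}{c'_\lambda}\,\overline R_\lambda(x)\overline R_\lambda(y)=\frac{\prod_{i-j\ \rm odd}(tx_iy_j;q)_\infty}{\prod_{i-j\ \rm even}(x_iy_j;q)_\infty}.\tag{1.1}$$
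For $\ell\ge3$ the orthogonality is only one-sided, and we show that this is unavoidable for forms of the same type. At $q=1$, however, there is an explicit symmetric scalar product for every $\ell$, positive definite for $r>0$ (Theorem 6.2). This *solves the orthogonality problem* of [Kn2]. The closest related result known to me is the scalar product of Concha and Lapointe [CL] for $m$-symmetric Macdonald polynomials.

Several ideas are borrowed. Deducing an eigenvalue equation from a degree bound and a cut-off property is the method of [KS] and [Kn2]. The operators $D_I$ below deform those of [Kn2], and have the shape of the monopole operators of [BFN] for a cyclic quiver. In section 4 unwanted terms are removed by a factor which detects a box in row $m+1$. This device comes from the raising operators of Lapointe–Vinet [LV] and Kirillov–Noumi [KN]. The proofs below do not depend on these papers.

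## 2. Shifted $\ell$-semisymmetric polynomials

Let $q,t$ be indeterminates, $\mathbb A:=\mathbb Z[q^{\pm1},t^{\pm1}]$ and $\mathbb K:=\mathbb Q(q,t)$. We write $\sim$ for equality up to a unit of $\mathbb A$. Put $\mathcal P:=\mathbb A[x_1,\dots,x_n]^W$ and $\mathcal P_{\mathbb K}:=\mathbb K\otimes\mathcal P$.

Let $\Lambda$ be the set of partitions with at most $n$ parts, and $\Lambda(d)$ the subset where $|\lambda|_1\le d$. The conjugate of $\lambda$ is $\lambda'$, and $\lambda^-$ is $\lambda$ with its first column removed. We abbreviate $f(x(\mu))$ to $f[\mu]$.

Put $d_m:=\lceil m/\ell\rceil$. The elementary symmetric polynomials
$$\sigma_m:=e_{d_m}(x_i\mid i\equiv m),\qquad 1\le m\le n,$$
generate $\mathcal P$ freely. So the monomials $\sigma^\lambda:=\prod_j\sigma_{\lambda'_j}$ form a basis, and $\deg\sigma^\lambda=\sum_jd_{\lambda'_j}=|\lambda|_1$.

Let $I_m:=\{1,\dots,m\}$, and let $\mathcal I_m$ be its $W$-orbit. For $I\subseteq I_n$ let $\varepsilon_I$ be the indicator vector, and let $T_I$ replace $x_i$ by $x_i/q$ for all $i\in I$. Define $D_I:=A_IT_I$, where
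$$A_I:=\prod_{\substack{i\in I\\ i\equiv n}}(x_i-1)\prod_{\substack{i\in I,\ j\notin I\\ j\equiv i+1}}(x_i-tx_j)\prod_{\substack{i\in I,\ j\notin I\\ j\equiv i}}(x_i-x_j)^{-1}.\tag{2.1}$$

**2.1. Lemma.** *Let $I\in\mathcal I_m$ and $\mu\in\Lambda$.*

*a) For fixed $i\in I$, the number of numerator factors in (2.1) minus the number of denominator factors is $1$ if $i\equiv m$, and $0$ otherwise. Hence $\deg A_I=d_m$.*

*b) If $\mu-\varepsilon_I\notin\Lambda$ then $A_I[\mu]=0$.*

*c) If $\mu$ has at most $m$ parts then $A_{I_m}[\mu]=\prod_{i\le m,\ i\equiv m}(q^{\mu_i}t^{n-i}-t^{n-m})$.*

*d) Let $\varphi_I\in\mathbb A[x^{\pm1}]$ satisfy $\varphi_{wI}=w\varphi_I$ for $w\in W$. Then $\sum_{I\in\mathcal I_m}\varphi_ID_I$ preserves $\mathbb A[x^{\pm1}]^W$. If the $\varphi_I$ are polynomials, it preserves $\mathcal P$.*

*Proof:* Put $x_{n+1}:=t^{-1}$ and $\mu_{n+1}:=0$. Then the first product in (2.1) is the case $j=n+1$ of the second.

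For a) we may take $I=I_m$. For fixed $i$, the numerator factors are $x_i-tx_{j+1}$ with $j\equiv i$ and $m\le j\le n$. The denominator factors are $x_i-x_j$ with $j\equiv i$ and $m<j\le n$. This gives a). In the situation of c) we have $tx_{j+1}=x_j$ for $j>m$, so only $j=m$ survives.

In b) there is an $i\in I$ with $i+1\notin I$ and $\mu_i=\mu_{i+1}$. Then $x_i-tx_{i+1}$ vanishes at $x(\mu)$, while no denominator does.

For d), apply the operator to an invariant and multiply by $\prod_{i<j,\ i\equiv j}(x_i-x_j)$. The result is a skew-invariant (Laurent) polynomial over $\mathbb A$, so it is divisible by that product. ∎

Let $E_m:=\sum_{I\in\mathcal I_m}D_I$. Define $F_0:=1$ and
$$F_\lambda:=q^{|\lambda^-|_1}E_mF_{\lambda^-},\qquad m=\lambda'_1 .$$
Write $\mu\preceq\lambda$ if $|\mu|_c=|\lambda|_c$ for all $c$ and $\lambda$ dominates $\mu$.

**2.2. Proposition.** *a) The $F_\lambda$ with $\lambda\in\Lambda(d)$ form an $\mathbb A$-basis of the elements of $\mathcal P$ of degree $\le d$.*

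*b) If $|\mu|_1\le|\lambda|_1$ and $F_\lambda[\mu]\ne0$ then $\mu\preceq\lambda$. Moreover,*
$$F_\lambda[\lambda]=\prod_{(i,j)\in\lambda,\ i\equiv\lambda'_j}\bigl(q^{\lambda_i}t^{n-i}-q^{j-1}t^{n-\lambda'_j}\bigr)\sim c'_\lambda.\tag{2.2}$$

*Proof:* a) Lemma 2.1 gives $F_\lambda\in\mathcal P$ and $\deg F_\lambda\le|\lambda|_1$. We use induction on $n+d$, the cases $n=0$ and $d<0$ being trivial. Put
$$\pi f:=f(tx_1,\dots,tx_{n-1},1).$$
Take the elementary symmetric polynomials in the $x_i-1$ of each residue class as generators. Then one sees that $\pi$ maps the invariants of degree $\le d$ onto those in $n-1$ variables.

The kernel consists of the multiples of $\prod_{i\equiv n}(x_i-1)$. It is therefore the image of the invariants of degree $\le d-d_n$ under the injective map $E_n=\prod_{i\equiv n}(x_i-1)\,T_{I_n}$. By induction, the $F_\lambda$ with $\lambda\in\Lambda(d)$ and $\lambda_n\ge1$ form a basis of the kernel.

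For $m<n$ we have $\pi E_m=t^{d_m}E_m^{(n-1)}\pi$, where the superscript is the number of variables. Indeed, the terms with $n\in I$ vanish. In the others, $x_i-1$ cancels against $x_i-x_n$, and $x_i-tx_n$ becomes $t(x_i-1)$. Hence $\pi F_\lambda=t^{|\lambda|_1}F^{(n-1)}_\lambda$ if $\lambda_n=0$. By induction these form a basis of the image.

b) If $F_\lambda[\mu]\neq0$, Lemma 2.1b) gives sets $J_j\in\mathcal I_{\lambda'_j}$ such that $\nu=\mu-\sum_j\varepsilon_{J_j}$ is a partition. Since $|\nu|_1\le0$, we have $\nu=0$. Thus $\mu\preceq\lambda$, with equality only if $J_j=I_{\lambda'_j}$ for all $j$. Now (2.2) follows from Lemma 2.1c). ∎

The matrix $(F_\lambda[\mu])$, indexed by $\Lambda(d)$, is thus triangular with non-zero diagonal. This proves:

**2.3. Theorem.** *Every function $\Lambda(d)\to\mathbb K$ has the form $\mu\mapsto f[\mu]$ for exactly one $f\in\mathcal P_{\mathbb K}$ of degree $\le d$.*

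**Definition:** $R_\lambda$ is the invariant of degree $\le d=|\lambda|_1$ with $R_\lambda[\lambda]=F_\lambda[\lambda]$ and $R_\lambda[\mu]=0$ for all other $\mu\in\Lambda(d)$. Its component of degree $d$ is $\overline R_\lambda$.

Comparing values on $\Lambda(d)$ gives
$$F_\lambda=R_\lambda+\sum_{\mu\prec\lambda}\frac{F_\lambda[\mu]}{F_\mu[\mu]}\,R_\mu,\tag{2.3}$$
and likewise
$$R_\lambda=q^{|\lambda^-|_1}E_nR_{\lambda^-}\quad(\lambda_n\ge1),\qquad\pi R_\lambda=t^{|\lambda|_1}R_\lambda^{(n-1)}\quad(\lambda_n=0).\tag{2.4}$$

**Example:** For $n=\ell=2$,
$$R_\lambda=\prod_{0\le j<\lambda_2}(x_2-q^j)\prod_{0\le j<\lambda_1-\lambda_2}(x_1-q^jtx_2).$$

## 3. Difference operators

For $I\in\mathcal I_m$ put
$$M_I:=\prod_{i\in I,\ i\equiv m}x_i\prod_{j\notin I,\ j\equiv m+1}x_j,\qquad\gamma_m:=\sum_{0\le k<n-m}d_k .$$
For $c=1,\dots,\ell$ and an indeterminate $u$ define
$$X_c(u):=\sum_{m=0}^n\ \sum_{I\in\mathcal I_m}\frac{t^{\gamma_m}}{M_I}\ \prod_{\substack{i\in I\\ i\equiv c}}u\ \prod_{\substack{j\notin I\\ j\equiv c}}(u+x_j)\ D_I.\tag{3.1}$$

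**3.1. Theorem.** *The operators $X_c(u)$ map $\mathcal P$ to $\mathcal P[u]$ and do not raise the degree in $x$. For all $\lambda\in\Lambda$,*
$$X_c(u)R_\lambda=t^{\gamma_0}\,\frac{\prod_{i\equiv c}(u+q^{\lambda_i}t^{n-i})}{\prod_{i\equiv1}q^{\lambda_i}t^{n-i}}\ R_\lambda .\tag{3.2}$$

*Proof:* Let $f\in\mathcal P$. By Lemma 2.1d), $X_c(u)f$ is an invariant Laurent polynomial. We show that it has no pole along $x_k=0$.

Each summand has at most a simple pole there. The monomial $M_I$ contains $x_k$ for two kinds of sets: the $I\not\ni k$ with $k\equiv|I|+1$, and the $J\ni k$ with $k\equiv|J|$. These are matched bijectively by $J=I\cup\{k\}$.

Fix such a pair and let $m=|I|$. At $x_k=0$ we have $T_If=T_Jf$, and the products involving $u$ agree. Furthermore,
$$\frac{A_J}{A_I}\bigg|_{x_k=0}=-\,\frac{\prod_{j\notin J,\ j\equiv k+1}tx_j}{\prod_{j\notin J,\ j\equiv k}x_j}\cdot\frac{\prod_{i\in I,\ i\equiv k}x_i}{\prod_{i\in I,\ i\equiv k-1}x_i}=-\,t^{d_{n-m-1}}\frac{M_J}{M_I}.$$
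The sign comes from Lemma 2.1a), applied to $k\in J$. Since $\gamma_m=\gamma_{m+1}+d_{n-m-1}$, the two residues cancel. So $X_c(u)f$ is a polynomial.

Next, $\deg M_I=d_m+d_{n-m}$ and $\deg A_I=d_m$. There are at most $d_{n-m}$ indices $j\notin I$ with $j\equiv c$. Hence no summand of (3.1) raises the degree.

Finally, let $d=|\lambda|_1$ and $\mu\in\Lambda(d)$. For $I\ne\emptyset$, either $A_I[\mu]=0$ or $\mu-\varepsilon_I\in\Lambda(d-1)$. In both cases $(D_IR_\lambda)[\mu]=0$. Thus only $I=\emptyset$ contributes, and the two sides of (3.2) agree on $\Lambda(d)$. By Theorem 2.3 they are equal. ∎

**3.2. Corollary.** *The coefficients of $X_1(u),\dots,X_\ell(u)$ commute and generate a polynomial algebra in $n$ variables over $\mathbb K$. Their joint eigenspaces are the lines $\mathbb KR_\lambda$.*

*Proof:* Let $n\ge1$ and $\sigma_0:=1$. Up to the factor $t^{\gamma_0}$, the eigenvalues are the values of $\sigma_m/M_\emptyset$ for $0\le m\le n$, and $M_\emptyset$ is itself one of the $\sigma_m$. The $n$ non-constant ratios are algebraically independent. By Theorem 2.3 they remain so as functions on $\Lambda$. They determine the orbit $Wx(\lambda)$, and hence $\lambda$. ∎

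Write $\lambda\sqsubseteq\mu$ if $\nu=\mu-\lambda$ has non-negative entries and $|\nu|_1\ge|\nu|_2\ge\dots\ge|\nu|_\ell$.

**3.3. Corollary** (extra vanishing). *$R_\lambda[\mu]=0$ unless $\lambda\sqsubseteq\mu$.*

*Proof:* Let $\lambda\not\sqsubseteq\mu$. Then $\lambda\not\sqsubseteq\mu-\varepsilon_I$ for every $I$ in (3.1). Evaluate (3.2) at $x(\mu)$. By induction on $|\mu|_1$ and Lemma 2.1b), only $I=\emptyset$ contributes. So $R_\lambda[\mu]$ is annihilated by the difference of the eigenvalues belonging to $\lambda$ and $\mu$. That difference is non-zero for some $c$. ∎

## 4. The integral form

Let $H_d$ be the $\mathbb K$-span of the $R_\lambda$ with $|\lambda|_1=d$. Let $\mathrm{pr}_d$ be the projection of $\mathcal P_{\mathbb K}=\bigoplus_eH_e$ onto $H_d$.

By (2.3), $H_d$ is also spanned by the $F_\lambda$ with $|\lambda|_1=d$. So Proposition 2.2a) yields
$$\mathrm{pr}_d(\mathcal P)=\sum_{|\lambda|_1=d}\mathbb AF_\lambda\subseteq\mathcal P.\tag{4.1}$$
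By Theorem 2.3, the invariants which vanish on $\Lambda(d)$ form the space $\bigoplus_{e>d}H_e$. Hence $\mathrm{pr}_df$ depends only on the values of $f$ on $\Lambda(d)$. To prove integrality it therefore suffices to find an integral polynomial with the right values, *whatever its degree*.

**4.1. Theorem.** *$\tilde c_\lambda R_\lambda\in\mathcal P$ for all $\lambda\in\Lambda$.*

*Proof:* We first show $c_\lambda R_\lambda\in\mathcal P$, by induction on the number of columns. Let $m=\lambda'_1\ge1$ and $d=|\lambda|_1$. The operator
$$K:=\sum_{I\in\mathcal I_m}\ \prod_{i\in I,\ i\equiv m+1}(x_i-qt^{n-m-1})\ D_I$$
preserves $\mathcal P$ by Lemma 2.1d).

We evaluate $KR_{\lambda^-}$ at $\mu\in\Lambda(d)$. By Lemma 2.1b) and the definition of $R_{\lambda^-}$, the summand for $I$ vanishes unless $\mu=\lambda^-+\varepsilon_I$. Suppose this equation holds with $I\ne I_m$. Then $I$ contains an index larger than $m$. As $\mu$ is a partition, it follows that $m+1\in I$ and $\mu_{m+1}=1$. So the factor $x_{m+1}-qt^{n-m-1}$ vanishes.

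Only $I=I_m$ and $\mu=\lambda$ remain, and there
$$(KR_{\lambda^-})[\lambda]\sim\prod_{i\le m,\ i\equiv m+1}(1-q^{\lambda_i-1}t^{m+1-i})\ R_\lambda[\lambda]=\frac{c_\lambda}{c_{\lambda^-}}\,R_\lambda[\lambda].$$
Therefore $c_\lambda R_\lambda\sim\mathrm{pr}_dK(c_{\lambda^-}R_{\lambda^-})$, which lies in $\mathcal P$ by (4.1).

On the other hand, (2.2), (2.3) and induction along $\prec$ show that $R_\lambda$ has a common denominator which is a product of binomials $1-q^at^b$ with $a\ge1$. In the factorial ring $\mathbb A$ these are coprime to $c_\lambda/\tilde c_\lambda$, which is a product of binomials $1-t^b$. So that factor can be dropped. ∎

**4.2. Theorem.** *Let $n\ge\lambda_1\lambda'_1$. If $\delta\in\mathbb A$ and $\delta R_\lambda\in\mathcal P$, then $\tilde c_\lambda$ divides $\delta$.*

*Proof:* With $(a;q)_k$ defined as usual for all $k\in\mathbb Z$, put
$$\omega(\mu):=\prod_{i\equiv n}(qt^{n-i};q)_{\mu_i}\ \frac{\prod_{j\equiv i+1}(qt^{j-i-1};q)_{\mu_i-\mu_j}}{\prod_{j\equiv i}(qt^{j-i};q)_{\mu_i-\mu_j}},$$
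where $i,j$ run through $I_n$. This is finite and non-zero for $\mu\in\Lambda$. If $\mu$ and $\mu+\varepsilon_I$ lie in $\Lambda$, comparing factors gives
$$\frac{A_I[\mu+\varepsilon_I]}{\omega(\mu+\varepsilon_I)}=\frac{B_I[\mu]}{\omega(\mu)},\qquad B_I:=\varphi_I\,\frac{\prod_{i\notin I,\ j\in I,\ j\equiv i+1}(1-t^{-1}x_i/x_j)}{\prod_{i\notin I,\ j\in I,\ j\equiv i}(1-x_i/x_j)}.$$
Here $\varphi_I$ is the signed Laurent monomial obtained from (2.1) by setting $x_i=0$ for $i\in I$. If $\mu\in\Lambda$ but $\mu+\varepsilon_I\notin\Lambda$, then $B_I[\mu]=0$.

Put $E_m^\dagger:=\sum_{I\in\mathcal I_m}B_IT_I^{-1}$ and $\{f,g\}_d:=\sum_{|\mu|_1=d}f[\mu]g[\mu]/\omega(\mu)$. Together with Lemma 2.1b), the above shows
$$\{E_mf,g\}_d=\{f,E_m^\dagger g\}_{d-d_m}.$$
The proof of Lemma 2.1d) shows that $E^\dagger_m$ preserves $\mathbb A[x^{\pm1}]^W$. Also $\{1,g\}_0=g[0]$. Hence (4.1) gives
$$\{\mathrm{pr}_df,g\}_d\in\mathbb A\qquad\text{for all }f,g\in\mathcal P.\tag{4.2}$$

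Let $N_\lambda:=\prod_{(i,j)\in\lambda,\ i\equiv n+1}(1-q^{j-1}t^{n+1-i})$. For $m=\lambda'_1$, the product $B_{I_m}[\lambda^-]$ telescopes as in Lemma 2.1c), and
$$B_{I_m}[\lambda^-]\sim\frac{N_\lambda}{N_{\lambda^-}}\cdot\frac{c_{\lambda^-}}{c_\lambda}.$$
By induction, $\omega(\lambda)\sim c_\lambda c'_\lambda/N_\lambda$.

Now take $d=|\lambda|_1$, $g=\delta R_\lambda$ and $f=\prod_{k=0}^{d-1}(M_\emptyset/M_\emptyset[0]-q^k)$. Then $f$ vanishes on $\Lambda(d-1)$, so $(\mathrm{pr}_df)[\lambda]=f[\lambda]\sim(q;q)_d$. Thus (4.2) says that $c_\lambda$ divides $\delta\,(q;q)_dN_\lambda$.

The factors $1-q^at^b$ of $\tilde c_\lambda$ have $0<b/a\le\lambda'_1$. Those of $(q;q)_d$ have $b=0$. Those of $N_\lambda$ have $b>a\lambda'_1$, by the assumption on $n$. Binomials with non-proportional exponents are coprime, so $\tilde c_\lambda$ divides $\delta$. ∎

## 5. The top homogeneous components

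By (2.4), $\overline R_\lambda=\sigma_n\overline R_{\lambda^-}$ if $\lambda_n\ge1$. Otherwise, setting $x_n=0$ turns $\overline R_\lambda$ into $\overline R{}^{(n-1)}_\lambda$. So we may pass to infinitely many variables and regard $\overline R_\lambda$ as an element of
$$\overline{\mathcal S}:=\mathbb K[p_{c,k}\mid 1\le c\le\ell,\ k\ge1],\qquad p_{c,k}:=\sum_{i\equiv c}x_i^k .$$

Write $\mu<\lambda$ if $|\mu|_1=|\lambda|_1$ and $\mu'$ is lexicographically larger than $\lambda'$. This order refines $\prec$. Restriction to $m=\lambda'_1$ variables means reduction modulo $\sigma_{m+1},\sigma_{m+2},\dots$, and there $\overline R_\lambda=\sigma_m\overline R_{\lambda^-}$. By induction,
$$\overline R_\lambda\in\sigma^\lambda+\sum_{\mu<\lambda}\mathbb K\sigma^\mu .\tag{5.1}$$

**5.1. Lemma.** *$\overline R_{(1^m)}$ equals $\sigma_m$ if $m\equiv0$, and $\sigma_m-t^{d_m}\sigma_{m+1}$ otherwise.*

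*Proof:* Put $n=\ell d_m$. By (5.1), $\overline R_{(1^m)}-\sigma_m$ is a linear combination of $\sigma_{m+1},\dots,\sigma_n$. This settles the case $m\equiv0$.

Otherwise Corollary 3.3 gives $R_{(1^m)}[\mu]=0$ whenever $\mu_i=\mu_{i+1}$ for all $i\equiv m$. These points are Zariski dense in the subspace $\{x_i=tx_{i+1}\text{ for }i\equiv m\}$, so $\overline R_{(1^m)}$ vanishes on it. On this subspace $\sigma_m=t^{d_m}\sigma_{m+1}$, while $\sigma_{m+1},\dots,\sigma_n$ stay linearly independent. ∎

Let $[a]\in\{0,\dots,\ell-1\}$ be the residue of an integer $a$, and put $\theta_k:=(1-q^k)/(1-t^{k\ell})$. Define an algebra homomorphism $g\mapsto g^\perp$ and a bilinear form on $\overline{\mathcal S}$ by
$$p_{b,k}^\perp:=k\,\theta_k\sum_{c=1}^\ell t^{k[b-c]}\frac{\partial}{\partial p_{c,k}},\qquad\langle f,g\rangle:=(g^\perp f)(0).\tag{5.2}$$
For $\ell=1$ this is Macdonald's scalar product [Mac, VI]. It is symmetric for $\ell\le2$. Exponentiating (5.2) shows that
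$$S_b(y):=\Bigl(\prod_{i\equiv b}(1-yx_i)\Bigr)^{\perp}\quad\text{is the substitution}\quad p_{c,k}\mapsto p_{c,k}-\theta_kt^{k[b-c]}y^k.\tag{5.3}$$
The idea of the next proof is that this substitution also describes the addition of a long column to a partition.

**5.2. Proposition.** *Let $m=\lambda'_1\ge1$. Then $\sigma_{m'}^\perp\overline R_\lambda=0$ for $m'>m$, and*
$$\sigma_m^\perp\overline R_\lambda=\beta_\lambda\overline R_{\lambda^-},\qquad\beta_\lambda:=\frac{c'_\lambda/c'_{\lambda^-}}{c_\lambda/c_{\lambda^-}}=\frac{\prod_{i\le m,\ i\equiv m}(1-q^{\lambda_i}t^{m-i})}{\prod_{i\le m,\ i\equiv m+1}(1-q^{\lambda_i-1}t^{m+1-i})}.$$

*Proof:* Put $d=|\lambda|_1$.

*Step 1: functions on partitions.* Let $\mathcal S$ be the algebra of functions on all partitions generated by
$$p^*_{c,k}(\mu):=\sum_{i\equiv c}t^{-ik}(q^{k\mu_i}-1),$$
filtered by $\deg p^*_{c,k}=k$. On $\Lambda$, these functions are the power sums of $t^{-n}x(\mu)$, up to additive constants. For $n\ge\ell e$, the monomials of degree $\le e$ in them correspond to a basis of the invariants of degree $\le e$.

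Theorem 2.3 therefore shows that $\operatorname{gr}\mathcal S=\overline{\mathcal S}$, and that an element of degree $\le e$ is determined by its values for $|\mu|_1\le e$. By (2.4), the value $R^*_\lambda(\mu):=t^{-nd}R_\lambda[\mu]$ is independent of $n\gg0$. So $R^*_\lambda$ is an element of $\mathcal S$ of degree $d$, with top component $\overline R_\lambda$.

Summing geometric series along the columns of $\mu$ gives, for $N\ge\mu_1$,
$$p^*_{c,k}(\mu)=C_{c,k,N}-\theta_k\sum_{j=1}^Nt^{k[b_j-c]}y_j^k,\qquad y_j=q^{j-1}t^{-\mu'_j},\quad b_j\equiv\mu'_j,\tag{5.4}$$
where $C_{c,k,N}$ does not depend on $\mu$. Define a homomorphism $\Gamma_b:\mathcal S\to\mathcal S[y]$ by
$$\Gamma_bp^*_{c,k}:=q^kp^*_{c,k}+C_{c,k,1}-\theta_kt^{k[b-c]}y^k .$$
Let $M\equiv b$ and $M\ge\mu'_1$. Then $(\Gamma_bf)(\mu)$ takes the value $f(\mu+1^M)$ at $y=t^{-M}$.

*Step 2: vanishing.* Let $m'\ge m$, and let $b,c\in\{1,\dots,\ell\}$ be congruent to $m',m$ respectively. Let $G\in\mathcal S$ be the coefficient of $y^{d_{m'}}$ in $\Gamma_bR^*_\lambda$. Its degree is at most $d-d_{m'}$. By (5.3), its component of that degree is
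$$(-1)^{d_{m'}}q^{d-d_{m'}}\sigma_{m'}^\perp\overline R_\lambda.\tag{5.5}$$

Suppose $G(\mu)\ne0$ with $|\mu|_1\le d-d_{m'}$. Then $R^*_\lambda(\mu+1^M)\ne0$ for some large $M\equiv b$. By Corollary 3.3, $\lambda\sqsubseteq\mu+1^M$. In particular $\nu:=\mu-\lambda^-$ has non-negative entries. Since $|\lambda^-|_1=d-d_m$, we get $|\nu|_1=0$ and $d_{m'}=d_m$, and so $c\le b$. For $1\le s\le\ell$,
$$|\mu+1^M-\lambda|_s=\frac{M-m'}{\ell}+|\nu|_s+\begin{cases}1&\text{if }c<s\le b,\\0&\text{otherwise.}\end{cases}$$
This must be largest at $s=1$, which forces $\nu=0$ and $m'=m$.

Thus $G=0$ for $m'>m$, and $G$ is a multiple of $R^*_{\lambda^-}$ for $m'=m$. This proves the proposition with some constant $\beta$ in place of $\beta_\lambda$.

*Step 3: the constant.* Let $P(y):=(\Gamma_cR^*_\lambda)(\lambda^-)$. By Step 2, $\deg P\le d_m$. By (5.5), the coefficient of $y^{d_m}$ is $(-1)^{d_m}q^{d-d_m}\beta R^*_{\lambda^-}(\lambda^-)$. We find $d_m$ distinct zeros of $P$.

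First let $m\not\equiv0$. For $M\equiv0$ we have $\lambda\not\sqsubseteq\lambda^-+1^M$, so $(\Gamma_\ell R^*_\lambda)(\lambda^-)=0$. At $y=0$ all the $\Gamma_b$ agree. Hence $P(0)=0$ in this case.

Next, for arbitrary $m$, let $i\le m$ with $i\equiv m+1$. Put $j=\lambda_i$ and $N=\lambda_1$. Formula (5.4) expresses $R^*_\lambda$ as a polynomial in $y_1,\dots,y_N$ which depends on the residues $b_1,\dots,b_N$. It is unchanged when the pairs $(y_k,b_k)$ are permuted. Consider all partitions $\mu$ with
$$\mu'_k\equiv\lambda'_{k+1}\quad(k<j),\qquad\mu'_j=i-1,\qquad\mu'_k=\lambda'_k\quad(k>j).$$
They omit the box $(i,j)$, so $R^*_\lambda(\mu)=0$. The corresponding tuples $(y_1,\dots,y_{j-1})$ are Zariski dense. So the polynomial still vanishes after the substitution $y_k=q^kt^{-\lambda'_{k+1}}$ for $k<j$. The pairs are then those of columns $2,\dots,N$ of $\lambda$, together with $(q^{j-1}t^{1-i},c)$. Hence $P(q^{\lambda_i-1}t^{1-i})=0$.

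There are $\lfloor m/\ell\rfloor$ such indices $i$, so we have found $d_m$ zeros in all. It follows that
$$P(t^{-m})=(-t^{-m})^{d_m}q^{d-d_m}\beta\,R^*_{\lambda^-}(\lambda^-)\prod_{i\le m,\ i\equiv m+1}(1-q^{\lambda_i-1}t^{m+1-i}).$$
On the other hand, (2.2) gives
$$P(t^{-m})=R^*_\lambda(\lambda)=q^{d-d_m}R^*_{\lambda^-}(\lambda^-)\prod_{i\le m,\ i\equiv m}(q^{\lambda_i}t^{-i}-t^{-m}).$$
Therefore $\beta=\beta_\lambda$. ∎

**5.3. Theorem.** *$\overline R_\lambda$ is the only element of the form (5.1) with $\langle\overline R_\lambda,\sigma^\mu\rangle=0$ for all $\mu<\lambda$. Moreover,*
$$\langle\overline R_\lambda,\overline R_\mu\rangle=0\quad(\mu<\lambda),\qquad\langle\overline R_\lambda,\overline R_\lambda\rangle=c'_\lambda/c_\lambda .$$
*For $\ell=2$ the $\overline R_\lambda$ form an orthogonal basis, and (1.1) holds.*

*Proof:* Apply $\sigma^\perp_{\mu'_1},\sigma^\perp_{\mu'_2},\dots$ to $\overline R_\lambda$, in this order. By Proposition 5.2, each removes one column as long as $\mu'_j=\lambda'_j$, and the first $j$ with $\mu'_j>\lambda'_j$ produces zero. So $\langle\overline R_\lambda,\sigma^\mu\rangle$ is $0$ for $\mu<\lambda$ and $c'_\lambda/c_\lambda$ for $\mu=\lambda$.

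The displayed formulas now follow from (5.1). Uniqueness holds because the matrix $\langle\overline R_\lambda,\sigma^\mu\rangle$ is triangular with non-zero diagonal.

For $\ell=2$, symmetry gives full orthogonality. The matrix $\langle p_{c,k},p_{b,k}\rangle$ has the inverse
$$\frac1{k(1-q^k)}\begin{pmatrix}1&-t^k\\-t^k&1\end{pmatrix}.$$
So the reproducing kernel is
$$\exp\sum_{k\ge1}\frac{\sum_{i\equiv j}(x_iy_j)^k-\sum_{i\not\equiv j}(tx_iy_j)^k}{k(1-q^k)},$$
which is the right hand side of (1.1). ∎

**Remarks:** 1. For $n=\ell=2$, insert the example of section 2 into (1.1) and sum over $\lambda_2$ by the $q$-binomial theorem, keeping $\lambda_1-\lambda_2$ fixed. What remains is the $q$-Gauss sum.

2. Let $\ell\ge3$. Consider any non-degenerate form defined as in (5.2), with $p^\perp_{b,k}$ an arbitrary linear combination of the $\partial/\partial p_{c,k}$. Then the $\overline R_\lambda$ are *not* pairwise orthogonal.

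Indeed, suppose they were. By Lemma 5.1, the elements $Y_c:=p_{c,1}-tp_{c+1,1}$ for $c<\ell$, together with $p_{\ell,1}$, would be an orthogonal basis in degree one. Corollary 3.3 shows that $R_{(1)}R_{(1,1)}$ satisfies the vanishing conditions for $(2,1)$, so $\overline R_{(2,1)}=Y_1Y_2$. By Lemma 5.1, this monomial occurs in $\overline R_{(1^{\ell+1})}$ with coefficient $t$. The two would then have product $t\langle Y_1,Y_1\rangle\langle Y_2,Y_2\rangle\ne0$.

## 6. The limit $q\to1$

Let $r$ be an indeterminate and $\varrho:=((n-1)r,\dots,r,0)$. Substitute
$$q=1+h,\qquad t=1+rh,\qquad x_i=1+hz_i .$$
This embeds $\mathbb A$ into $\mathbb Z[r][[h]]\subseteq\mathcal O:=\mathbb Q(r)[[h]]$. Limits are reductions modulo $h$.

Define $c_\lambda(r)$, $c'_\lambda(r)$ and $\tilde c_\lambda(r)$ by replacing each factor $1-q^at^b$ with $a+br$. Put
$$(D_I^0f)(z):=\prod_{\substack{i\in I\\ i\equiv n}}z_i\prod_{\substack{i\in I,\ j\notin I\\ j\equiv i+1}}(z_i-z_j-r)\prod_{\substack{i\in I,\ j\notin I\\ j\equiv i}}(z_i-z_j)^{-1}\ f(z-\varepsilon_I).$$

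**6.1. Theorem.** *a) The limit $R_\lambda(z;r):=\lim h^{-|\lambda|_1}R_\lambda$ exists. It is the unique invariant of degree $\le|\lambda|_1$ with $R_\lambda(\varrho+\mu;r)=\delta_{\lambda\mu}c'_\lambda(r)$ for all $\mu\in\Lambda(|\lambda|_1)$.*

*b) For every $c$,*
$$\sum_I(-1)^{|\varepsilon_I|_1}\prod_{j\notin I,\ j\equiv c}(v+z_j)\ D_I^0R_\lambda(z;r)=\prod_{i\equiv c}(v+\varrho_i+\lambda_i)\ R_\lambda(z;r),$$
*where $I$ runs through the sets in $\bigcup_m\mathcal I_m$ with $|\varepsilon_I|_c=|\varepsilon_I|_1$.*

*c) $\tilde c_\lambda(r)R_\lambda(z;r)\in\mathbb Z[r,z]$.*

*Proof:* a) The operator $T_I$ sends $z_i$ to $(z_i-1)/(1+h)$ for $i\in I$. By Lemma 2.1a), $h^{-d_m}D_I\to D_I^0$ for $I\in\mathcal I_m$. As in Lemma 2.1d), $h^{-d_m}E_m$ preserves $\mathcal O[z]^W$. Hence $h^{-|\lambda|_1}F_\lambda\in\mathcal O[z]$.

The point $x(\mu)$ becomes $z=\varrho+\mu+O(h)$, and $h^{-|\mu|_1}F_\mu[\mu]\to c'_\mu(r)\neq0$. So the coefficients in (2.3) lie in $\mathcal O$. Thus the limit exists and has the stated values. These values form an invertible triangular matrix on $\Lambda(d)$, and a dimension count gives uniqueness.

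b) Put $u=hv-1$ in (3.2), and divide by $h$ once for each $i\le n$ with $i\equiv c$. The summand of (3.1) for $I$ then has order $|\varepsilon_I|_1-|\varepsilon_I|_c\ge0$ in $h$, and $M_I\to1$. Now pass to the limit.

c) By Theorem 4.1, $\tilde c_\lambda R_\lambda$ lies in $\mathbb Z[r,z][[h]]$. Its lowest coefficient is $\pm\tilde c_\lambda(r)R_\lambda(z;r)$. ∎

For $\ell=2$, Knop's polynomial satisfies the same vanishing conditions and takes the value $c'_\lambda(r)$ at $\varrho+\lambda$ [Kn2, Lemma 2.3]. So it equals $R_\lambda(z;r)$, and b) is his Theorem 4.5. His Conjecture 8.3 asserts that $c_\lambda(r)R_\lambda(z;r)\in\mathbb Z[r,z]$, which follows from c).

We turn to the top components $\overline R_\lambda(z;r)$. By a), they are the coefficientwise limits of the $\overline R_\lambda$. Work in infinitely many variables over $\mathbb Q(r)$. Put $\Phi_c(u):=\prod_{i\equiv c}(1-uz_i)$ and $p_k:=p_{\ell,k}$, and define
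$$w_c(u)=\sum_{k\ge1}w_{c,k}u^k:=\frac{\Phi_c(u)-\Phi_{c+1}(u)}{\Phi_\ell(u)},\qquad1\le c<\ell .$$
Since $\Phi_c=(1+w_c+\dots+w_{\ell-1})\Phi_\ell$, the $p_k$ and $w_{c,k}$ are free generators. Define a homomorphism $g\mapsto g^\vee$ and a scalar product by
$$p_k^\vee:=\frac k{\ell r}\frac\partial{\partial p_k},\qquad w_{c,k}^\vee:=\frac\partial{\partial w_{c,k}},\qquad(f,g):=(g^\vee f)(0).\tag{6.1}$$
The monomials in these generators are pairwise orthogonal. So the form is symmetric, and it is positive definite for real $r>0$.

**6.2. Theorem.** *For every $\ell$,*
$$\bigl(\overline R_\lambda(z;r),\overline R_\mu(z;r)\bigr)=\delta_{\lambda\mu}\,\frac{c'_\lambda(r)}{c_\lambda(r)}.$$
*Thus the $\overline R_\lambda(z;r)$ arise from the $\sigma^\lambda$ by the Gram–Schmidt process, and*
$$\sum_\lambda\frac{c_\lambda(r)}{c'_\lambda(r)}\,\overline R_\lambda(z;r)\overline R_\lambda(z';r)=\prod_{i\equiv j\equiv0}(1-z_iz'_j)^{-\ell r}\ \exp\sum_{c,k}w_{c,k}(z)\,w_{c,k}(z').$$

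*Proof:* Write $Q_\lambda:=\overline R_\lambda(z;r)$ and $\mathbf e_m:=Q_{(1^m)}$. By Lemma 5.1, $\mathbf e_m$ is the coefficient of $(-u)^{d_m}$ in $\Phi_\ell(u)$ if $m\equiv0$, and in $w_b(u)\Phi_\ell(u)$ if $m\equiv b$ with $1\le b<\ell$.

Shifts of $z$ act trivially on top components, and $E_m1=R_{(1^m)}$ by (2.3). So the limit of $h^{-d_m}E_m$ acts on top components as multiplication by $\mathbf e_m$. Inverting the limit of (2.3), we get
$$Q_\lambda\in\mathbf e^\lambda+\sum_{\mu\prec\lambda}\mathbb Q(r)\,\mathbf e^\mu,\qquad\mathbf e^\mu:=\prod_j\mathbf e_{\mu'_j}.\tag{6.2}$$
In particular $Q_\lambda$ is homogeneous in the $w_{c,k}$, of degree $|\lambda|_1-|\lambda|_\ell$. We call this its $w$-degree.

Let $m=\lambda'_1\ge1$, and let $\beta_\lambda(r)$ be obtained from $\beta_\lambda$ by replacing each $1-q^at^b$ with $a+br$. We claim that
$$\mathbf e_{m'}^\vee Q_\lambda=\delta_{mm'}\,\beta_\lambda(r)\,Q_{\lambda^-}\qquad\text{for }m'\ge m.\tag{6.3}$$

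All the substitutions $S_b(y)$ of (5.3) have the same limit $S(y):p_{c,k}\mapsto p_{c,k}-y^k/(\ell r)$. It multiplies all the $\Phi_c$ by one common factor, so it fixes the $w_{c,k}$. Hence $S(y)=\Phi_\ell(y)^\vee$. For $m'\equiv0$, the claim is therefore the limit of Proposition 5.2.

Now let $m'\equiv b$ with $1\le b<\ell$, and put $j=d_{m'}$. The substitutions $S_b(y)$ and $S_\ell(t^by)$ agree on $p_{c,k}$ for $c>b$. For $c\le b$ they differ by $(q^k-1)t^{k(b-c)}y^k$. Thus
$$\frac{S_b(y)-S_\ell(t^by)}h\ \longrightarrow\ S(y)\,\partial,\qquad\partial:=\sum_{k\ge1}ky^k\sum_{c\le b}\frac\partial{\partial p_{c,k}} .\tag{6.4}$$
Put $\psi:=uy/(1-uy)$. The derivation $\partial$ sends $\Phi_c(u)$ to $-\psi\Phi_c(u)$ for $c\le b$, and to $0$ for $c>b$. So it kills the $p_k$, and
$$\partial w_c(u)=\begin{cases}-\psi\,w_c(u)&\text{if }c<b,\\-\psi\,\bigl(1+w_b(u)+\dots+w_{\ell-1}(u)\bigr)&\text{if }c=b,\\0&\text{if }c>b.\end{cases}$$
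Hence $\partial$ equals $-w_b(y)^\vee$ plus an operator which preserves the $w$-degree. Taking the coefficient of $(-y)^j$ in (6.4), we obtain
$$\frac{\sigma_{m'}^\perp-t^{bj}\sigma_{\ell j}^\perp}h\ \longrightarrow\ -\mathbf e_{m'}^\vee+U,$$
where $U$ preserves the $w$-degree.

Apply this to $\overline R_\lambda$ and use Proposition 5.2, noting that $\ell j>m$. If $m'=m$, then $\beta_\lambda$ has one more factor in its numerator than in its denominator, so $\beta_\lambda/h\to-\beta_\lambda(r)$. Therefore
$$(-\mathbf e_{m'}^\vee+U)Q_\lambda=-\delta_{mm'}\beta_\lambda(r)Q_{\lambda^-}.$$
The part of $w$-degree one less than that of $Q_\lambda$ is (6.3).

As in the proof of Theorem 5.3, (6.2) and (6.3) give the norm, and $(Q_\lambda,Q_\mu)=0$ for $\mu<\lambda$. Different degrees are orthogonal, and symmetry gives the remaining cases. The Gram–Schmidt statement follows from (5.1). The right hand side of the last formula is the reproducing kernel of (6.1). ∎

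**Example:** Let $\ell=2$ and $w_k:=w_{1,k}$. The formulas of [Kn2, §2] give
$$Q_{(111)}=w_2-w_1p_1,\qquad Q_{(21)}=-\frac{w_2+2r\,w_1p_1}{1+2r}.$$
Since $(p_1,p_1)=1/(2r)$, these are orthogonal. Their squared norms are $(1+2r)/(2r)$ and $1/(1+2r)$, as the theorem predicts.

Finally, the factor in Theorem 6.1c) is optimal up to a rational number.

**6.3. Corollary.** *Let $n\ge\ell|\lambda|_1$. If $\delta\in\mathbb Q[r]$ and $\delta R_\lambda(z;r)\in\mathbb Q[r,z]$, then $\tilde c_\lambda(r)$ divides $\delta$.*

*Proof:* Let $d=|\lambda|_1$. Comparing values on $\varrho+\Lambda(d)$ gives the identity (also found in [Kn3])
$$\binom{|z-\varrho|_1}{d}=\sum_{|\mu|_1=d}\frac{R_\mu(z;r)}{c'_\mu(r)}.$$
Taking top components, Theorem 6.2 yields $(Q_\lambda,p_{1,1}^d)=d!/c_\lambda(r)$. Restriction to $n$ variables is injective in degree $d$, so $\delta Q_\lambda$ has coefficients in $\mathbb Q[r]$ as a polynomial in the $p_k$ and $w_{c,k}$. By (6.1), $\delta/c_\lambda(r)\in\mathbb Q[r^{\pm1}]$. Since $\tilde c_\lambda(r)$ is coprime to $r$, it divides $\delta$. ∎
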